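\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\col}[1]{^{\downarrow #1}}

\title{Sharp limits for uniform joint-sparse recovery\\ using sums of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Row-sparse matrices are commonly recovered from compressed measurements by minimizing a sum of row norms. Van den Berg and Friedlander showed that, for uniform recovery, no row norm does better than columnwise $\ell_1$ minimization, and the Euclidean norm is known to do equally well. We determine how much other norms can lose. First, we show that a row norm matches $\ell_1$ for all measurement matrices exactly when it embeds isometrically in $L_1$. Every other norm can fail at a fixed sparsity level while $\ell_1$ succeeds at an arbitrarily high one. Second, we show that for $2\le q\le\infty$ the number of Gaussian measurements needed by $\ell_{1,q}$ minimization to recover all $n\times r$ matrices with $s$ nonzero rows is, up to absolute constants,
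\[
\min\bigl\{n,\ s\log(en/s)+s\min(r,s)^{1-2/q}\bigr\}.
\]
When the last term dominates the logarithmic one and is $o(n)$, we locate the phase transition exactly. For $\ell_{1,\infty}$ with $r\ge s$ it occurs at $(2/\pi)s^2$ measurements.
\end{abstract}

\section{Introduction}

In the multiple-measurement-vector (MMV) problem we observe $B=AX_0$, where $A$ is a known $m\times n$ matrix and $X_0$ is an unknown $n\times r$ matrix with at most $s$ nonzero rows. For $r=1$ the standard method of recovery is basis pursuit \cite{CDS}, which selects the solution of least $\ell_1$-norm. For larger $r$ one chooses a norm $\nu$ on $\R^r$ and solves
\begin{equation}\label{eq:P}
\underset{X\in\R^{n\times r}}{\text{minimize}}\quad\sum_{j=1}^n\nu(x_j)\quad\text{subject to}\quad AX=B,
\end{equation}
where $x_j$ is the $j$th row of $X$. The choice $\nu=\norm{\cdot}_q$ is called $\ell_{1,q}$ minimization, and $q=1$ amounts to basis pursuit on each column. Recovery is \emph{uniform on $\I$} if every $X_0$ with row support in $\I$ is the unique solution of \eqref{eq:P}. It is \emph{uniform of order $s$} if this holds for all $\I$ of size $s$.

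Van den Berg and Friedlander \cite[Theorem 3.2]{BF} prove that uniform recovery using any $\nu$ implies uniform recovery using $\ell_1$. Foucart and Gribonval \cite{FG} prove the converse for $\ell_{1,2}$ with $r=2$, and Lai and Liu \cite{LL} do so for all $r$. For other norms, the uniform results that we know of are sufficient conditions. Tropp \cite{Tropp} gives coherence conditions for $\ell_{1,\infty}$, and Chen and Huo \cite{CH} for general row norms; these require $m$ of order at least $s^2$. Adcock et al.\ \cite{ABDM} transfer null-space properties to Banach-valued vectors at the cost of a factor of order $\sqrt s$, which again gives a quadratic number of samples. Comparison with the Euclidean norm, as used by Juditsky et al.\ \cite{JKNP} for $q=\infty$, costs a factor $r^{1/2-1/q}$ and leads to the Gaussian bound $O(s\,r^{1-2/q}\log(en/s))$. In a different model, with noise and an independent matrix for each of two columns, Negahban and Wainwright \cite{NW} show that $\ell_{1,\infty}$ can need up to twice as many samples as $\ell_1$. These results do not say whether the losses that grow with $r$ and $s$ are real.

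In this paper we show that they are, and we find their size. We first turn the theorem of van den Berg and Friedlander into a two-sided inequality with best possible constants, and identify the norms for which its converse holds. Our main result, Theorem~\ref{thm:main}, concerns Gaussian $A$ and $2\le q\le\infty$. With
\begin{equation}\label{eq:M}
M_q=s\log(en/s)+s\min(r,s)^{1-2/q},
\end{equation}
it states that uniform recovery of order $s$ using $\ell_{1,q}$ holds with high probability when $m\ge 54M_q$, and fails with high probability when $m\le\min(n,M_q)/100$. The product in the earlier upper bound thus becomes a sum, and there is a matching lower bound. The theorem also gives the exact threshold when the second term of \eqref{eq:M} dominates and is $o(n)$. For $q>2$, adding columns therefore makes uniform recovery harder by an unbounded factor.

Section~\ref{sec:existing} collects the known results that we use. Section~\ref{sec:norms} compares row norms on a fixed matrix, and Section~\ref{sec:gauss} treats Gaussian matrices.

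\paragraph{Notation.}
All matrices are real. The rows of $X$, $Z$ and $U$, viewed as column vectors, are $x_j$, $z_j$ and $u_j$. The columns of $A$ and $H$ are $a_j$ and $h_j$, and the $k$th column of any other matrix $V$ is $V\col{k}$. An index set selects columns in $A_\I$ and rows in $Z_\I$. We write $\nu^*$ for the dual norm and $\nu_\I(Z)=\sum_{j\in\I}\nu(z_j)$. The set $\U_\nu$ consists of the $s\times r$ matrices $U$ with $\nu^*(u_i)\le1$ for all $i$. If $|\I|=s$, we index these rows by $\I$, and say that $U\in\U_\nu$ \emph{norms} $Z_\I$ when $\ip{u_i}{z_i}=\nu(z_i)$ for all $i\in\I$; such a $U$ always exists. A Gaussian matrix has independent standard normal entries. Logarithms are natural.

\section{Existing results}\label{sec:existing}

\subsection{Null-space properties and optimality conditions}

Define the null-space constants
\[
\theta_\nu(A,\I)=\sup\Bigl\{\frac{\nu_\I(Z)}{\nu_{\I^c}(Z)}\ \Big|\ AZ=0,\ Z\ne0\Bigr\},
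\qquad
\theta_\nu(A,s)=\max_{|\I|=s}\theta_\nu(A,\I).
\]
The supremum is taken to be zero if $A$ has trivial kernel. Otherwise it is attained, and may be infinite. Note that $\theta_\nu(A,s)$ is nondecreasing in $s$. We write $\theta_q$ when $\nu=\norm{\cdot}_q$ on $\R^r$, and $\theta$ in the scalar case $r=1$. In this notation the arguments of \cite[Theorems 3.1 and 3.2]{BF} give the following.

\begin{theorem}[van den Berg and Friedlander]\label{thm:BF}
Recovery using \eqref{eq:P} is uniform on $\I$ if and only if $\theta_\nu(A,\I)<1$. Moreover, $\theta(A,\I)\le\theta_\nu(A,\I)$.
\end{theorem}

The inequality comes from taking $Z$ of rank one. If $\theta_\nu(A,\I)>1$, then some matrix supported on $\I$ is not even a minimizer: keep the rows in $\I$ of an extremal $Z$ to form $X_0$, and compare it with $X_0-Z$.

We also use the usual optimality condition. A feasible $X$ solves \eqref{eq:P} if and only if there is a $Y\in\R^{m\times r}$ with
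\begin{equation}\label{eq:KKT}
\nu^*(Y^Ta_j)\le1\quad\text{and}\quad\ip{Y^Ta_j}{x_j}=\nu(x_j),\qquad j=1,\dots,n.
\end{equation}

\subsection{Norms that embed in $L_1$}\label{sec:L1}

The $L_1$-distortion $c(\nu)$ is the infimum of all $D$ for which there are finitely many vectors $w_l$ with
\begin{equation}\label{eq:dist}
\nu(x)\le\sum_l|\ip{w_l}{x}|\le D\,\nu(x)\qquad\text{for all }x\in\R^r.
\end{equation}
It equals one exactly when $(\R^r,\nu)$ embeds isometrically in $L_1[0,1]$. This is the case for all norms when $r\le2$, and for $\norm{\cdot}_q$ when $q\le2$. It is not the case for $\norm{\cdot}_q$ when $q>2$ and $r\ge3$; see Dor \cite{Dor} and \cite[Chapter 6]{Kol}.

\subsection{Gaussian matrices}

If $f$ is a $b$-Lipschitz function of a standard normal vector, then $\operatorname{Var}f\le b^2$, and
\begin{equation}\label{eq:conc}
\Pr(f>\E f+b\eta)\le e^{-\eta^2/2}\qquad(\eta>0).
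\end{equation}
Let $G$ be an $N\times d$ Gaussian matrix. Each of the bounds
\begin{equation}\label{eq:sv}
\sigma_{\max}(G)\le\sqrt N+\sqrt d+\eta,\qquad\sigma_{\min}(G)\ge\sqrt N-\sqrt d-\eta
\end{equation}
holds with probability at least $1-e^{-\eta^2/2}$ \cite{DS}. For a norm on $\R^N$ with $\norm{\cdot}\le b\norm{\cdot}_2$ and a standard normal $g\in\R^N$, the inequalities of Chevet and Gordon \cite{Gordon} state that
\[
\E\norm g-b\sqrt d\le\E\min_{\norm y_2=1}\norm{Gy}\le\E\max_{\norm y_2=1}\norm{Gy}\le\E\norm g+b\sqrt d.
\]
We apply them to $\norm{\cdot}=N^{-1/p}\norm{\cdot}_p$ with $1\le p\le2$, for which $b=N^{-1/2}$. Put
\[
\gamma_p=(\E|g_1|^p)^{1/p},\qquad\text{so that}\quad\sqrt{2/\pi}=\gamma_1\le\gamma_p\le1.
\]
Jensen's inequality and the variance bound give $\E\norm g\le\gamma_p\le(\E\norm g^2)^{1/2}\le\E\norm g+b$. Hence
\begin{equation}\label{eq:max}
\E\max_{\norm y_2=1}N^{-1/p}\norm{Gy}_p\le\gamma_p+\sqrt{d/N},
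\end{equation}
and, by \eqref{eq:conc}, with probability at least $1-e^{-\eta^2/2}$,
\begin{equation}\label{eq:min}
\min_{\norm y_2=1}N^{-1/p}\norm{Gy}_p\ge\gamma_p-\frac{\sqrt d+1+\eta}{\sqrt N}.
\end{equation}

\section{Recovery using different row norms}\label{sec:norms}

We start by bounding $\theta_\nu$ from above. Let $\epsilon_1,\epsilon_2,\dots$ be independent random signs, and put
\[
\lambda_s=\E|\epsilon_1+\dots+\epsilon_s|.
\]
Thus $\lambda_1=\lambda_2=1$, $\lambda_3=3/2$, and $\lambda_s\sim\sqrt{2s/\pi}$. This number is the projection constant of $\ell_1^s$, computed by Gr\"unbaum \cite{Gru}. Since a convex function on a cube is largest at a vertex,
\begin{equation}\label{eq:cube}
\E\Bigl|\sum_{i=1}^s\epsilon_iw_i\Bigr|\le\lambda_s\norm w_\infty\qquad(w\in\R^s).
\end{equation}

\begin{theorem}\label{thm:compare}
For every matrix $A$, every norm $\nu$, and every index set $\I$ of size $s$,
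\[
\theta(A,\I)\le\theta_\nu(A,\I)\le\min\{c(\nu),\lambda_s\}\,\theta(A,\I).
\]
\end{theorem}

\begin{proof}
Only the upper bound needs proof, and we may assume that $\theta=\theta(A,\I)$ is finite. Let $AZ=0$. For each $w\in\R^r$ the vector $Zw$ lies in the kernel of $A$, so
\begin{equation}\label{eq:scalar}
\sum_{i\in\I}|\ip{w}{z_i}|\le\theta\sum_{j\notin\I}|\ip{w}{z_j}|.
\end{equation}
Summing over the vectors $w_l$ in \eqref{eq:dist} gives $\nu_\I(Z)\le D\theta\,\nu_{\I^c}(Z)$. (This is the averaging argument used for the Euclidean norm in \cite{LL}.)

Next, let $U$ norm $Z_\I$, and take the random vector $w=\sum_{i\in\I}\epsilon_iu_i$. By \eqref{eq:scalar} and \eqref{eq:cube},
\[
\nu_\I(Z)=\E\sum_{i\in\I}\epsilon_i\ip{w}{z_i}
\le\theta\sum_{j\notin\I}\E\Bigl|\sum_{i\in\I}\epsilon_i\ip{u_i}{z_j}\Bigr|
\le\theta\lambda_s\,\nu_{\I^c}(Z).\qedhere
\]
\end{proof}

By Theorem~\ref{thm:BF}, $\ell_{1,1}$ is a best choice for uniform recovery. The next result orders the whole $\ell_{1,q}$ family and identifies a worst choice.

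\begin{theorem}\label{thm:order}
If $1\le q\le q'\le\infty$, then $\theta_q(A,\I)\le\theta_{q'}(A,\I)$. If $r\ge|\I|$, then $\theta_\nu(A,\I)\le\theta_\infty(A,\I)$ for every norm $\nu$ on $\R^r$.
\end{theorem}

\begin{proof}
For the first claim, the case $q=1$ follows from Theorem~\ref{thm:compare}, so let $1<q<q'$. There are i.i.d.\ positive variables $\xi_k$ of finite mean such that, for each $x$, the variable $\norm{(\xi_kx_k)_k}_{q'}$ is distributed as $\xi_1\norm x_q$. For $q'=\infty$, take $\Pr(\xi_k\le t)=\exp(-t^{-q})$. For $q'<\infty$, let $\xi_k^{q'}$ be positive stable of index $q/q'$; then $\E\xi_k<\infty$ because $1/q'<q/q'$. Given $AZ=0$, apply the definition of $\theta_{q'}$ to $Z\operatorname{diag}(\xi)$ and take expectations.

For the second claim, let $U$ norm $Z_\I$, and pad $ZU^T$ with zero columns to get an $n\times r$ matrix annihilated by $A$. Its $j$th row has $\ell_\infty$-norm at most $\nu(z_j)$, with equality for $j\in\I$.
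\end{proof}

\subsection{Counter examples}

We now show that the constants in Theorem~\ref{thm:compare} cannot be lowered, even when $\ell_1$ recovery is assumed on all supports of a much larger size. The examples are built from vectors $y_1,\dots,y_d$ and $v_1,\dots,v_N$ in $\R^r$ such that
\begin{equation}\label{eq:witness}
\sum_i|\ip w{y_i}|\le\sum_j|\ip w{v_j}|\ \ \text{for all }w,
\qquad
\sum_i\nu(y_i)\ge D\sum_j\nu(v_j)>0.
\end{equation}
Part (a) of the next lemma is a classical duality, due to Lindenstrauss and Pe\l czy\'nski \cite{LP} and in greater generality to Hernandez; see de la Salle \cite{dlS}. We include its short proof.

\begin{lemma}\label{lem:witness}
\textup{(a)} If $1\le D<c(\nu)$, then there are vectors that satisfy \eqref{eq:witness}.

\textup{(b)} If \eqref{eq:witness} holds, then for all $\beta,\delta>0$ and $k\ge d$ there is a matrix $A$ of full row rank with $\theta(A,k)\le\beta+\delta$ and $\theta_\nu(A,d)\ge\beta D$.
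\end{lemma}

\begin{proof}
(a) Let $\Omega$ be a finite $\delta$-net, with respect to $\nu$, in the unit sphere of $\nu$. Consider the convex cone of functions $f=\sum_l|\ip{w_l}{\cdot}|$. If such an $f$ satisfies $1\le f\le D$ on $\Omega$, then on the whole sphere $1-\delta D/(1-\delta)\le f\le D/(1-\delta)$. For small $\delta$ this contradicts $D<c(\nu)$. The restriction of the cone to $\Omega$ is then disjoint from the box $[1,D]^\Omega$, so some nonzero $\psi\in\R^\Omega$ is nonpositive on the cone and nonnegative on the box.

Let the $y_i$ be the vectors $\psi(x)x$ with $\psi(x)>0$, and the $v_j$ those with $\psi(x)<0$. Testing $\psi$ on $|\ip w\cdot|$ gives the first inequality in \eqref{eq:witness}. Since $\psi\neq0$, this inequality also shows that there is at least one $v_j$. Testing $\psi$ on the point of the box that equals $1$ where $\psi>0$, and $D$ elsewhere, gives the second.

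(b) Let $K>\max(k,r)$. Let $Z$ have rows $\beta y_1,\dots,\beta y_d$, followed by $K$ copies of each $v_j/K$, and choose $A$ of full row rank whose kernel is the range of $Z$. The matrix $Z$ itself shows that $\theta_\nu(A,d)\ge\beta D$.

Now take a nonzero kernel vector $Zw$, and put $T=\sum_j|\ip w{v_j}|$. Its first $d$ entries have $\ell_1$-norm at most $\beta T$. The remaining entries have $\ell_1$-norm $T$, and each is at most $T/K$ in magnitude. In particular $T>0$, and
\[
\theta(A,k)\le\frac{\beta+k/K}{1-k/K},
\]
which tends to $\beta$ as $K\to\infty$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\nu$ be a norm on $\R^r$.
\begin{enumerate}
\item[\textup{(a)}] The least $C$ such that $\theta_\nu(A,s)\le C\,\theta(A,s)$ for all $A$ and $s$ is $c(\nu)$.
\item[\textup{(b)}] If $c(\nu)>1$, there is an integer $d$ with the following property. For every $k\ge d$ there is an $A$ for which $\ell_1$ recovers all $k$-sparse vectors, but some $X_0$ with at most $d$ nonzero rows does not solve \eqref{eq:P}.
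\item[\textup{(c)}] For fixed $r$ and $s$, the least $C$ such that $\theta_\infty(A,s)\le C\,\theta(A,s)$ for all $A$ is $\lambda_{\min(r,s)}$. For $\ell_{1,\infty}$ with $r\ge3$ one can take $d=3$ in \textup{(b)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:compare} and Lemma~\ref{lem:witness}. For (b), apply the lemma with $1<D<c(\nu)$ and $1/D<\beta<\beta+\delta<1$.

For (c), the inequalities $\norm x_\infty\le\E|\ip\epsilon x|\le\lambda_r\norm x_\infty$ give $c(\norm\cdot_\infty)\le\lambda_r$, so the stated constant is admissible. (This distortion was determined by Schneider \cite{Sch}.) Conversely, let $d=\min(r,s)$. Take $y_i=e_i$ for $i\le d$, and let the $v_j$ be the $2^d$ vectors $d\,\epsilon/(2^d\lambda_d)$ with $\epsilon\in\{\pm1\}^d$, padded with zeros. The function $w\mapsto\E|\ip\epsilon w|$ on $\R^d$ is convex, and is invariant under permutations and sign changes. Averaging over the permutations of $(|w_i|)_i$ therefore gives
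\begin{equation}\label{eq:sym}
\E|\ip\epsilon w|\ge\lambda_d\norm w_1/d.
\end{equation}
Hence \eqref{eq:witness} holds with $D=\lambda_d$. Both claims now follow from Lemma~\ref{lem:witness}(b), the second because $\lambda_3>1$.
\end{proof}

Together with the facts in Section~\ref{sec:L1}, this settles when the implication of van den Berg and Friedlander can be reversed.

\begin{corollary}
Uniform recovery of order $s$ using $\nu$ is equivalent to uniform recovery of order $s$ using $\ell_1$, for all $A$ and $s$, if and only if $(\R^r,\nu)$ embeds isometrically in $L_1$. For $\ell_{1,q}$ this is the case if and only if $q\le2$ or $r\le2$.
\end{corollary}

\paragraph{A small example.}
By Theorem~\ref{thm:compare}, a gap requires $r\ge3$ and $s\ge3$. Let $W$ have rows $(1,1,1)$, $(1,1,-1)$, $(1,-1,1)$ and $(-1,1,1)$, and put $A=[2W,\,3I_4]$. The kernel consists of the vectors $[3w;\,-2Ww]$, and $\norm{Ww}_1\ge2\norm w_1$ by \eqref{eq:sym}. Thus $\ell_1$ recovery is uniform on $\{1,2,3\}$. However, $[3I_3;\,0]$ and $[0;\,2W]$ give the same measurements, and their $\ell_{1,\infty}$ objective values are $9$ and $8$.

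\subsection{Incoherent tight frames}

The gap also occurs for familiar matrices. Suppose that $A$ has unit-norm columns and coherence $\mu=\max_{i\ne j}|\ip{a_i}{a_j}|$. Recovery is guaranteed when $s<(1+1/\mu)/2$ \cite{CH}. For tight frames, low coherence also limits what $\ell_{1,\infty}$ can recover.

\begin{theorem}
Let $A$ have unit-norm columns, with $m<n$ and $AA^T=(n/m)I$. If $\mu m/(1-m/n)\le s<n$ and $r\ge s$, then $\theta_\infty(A,\I)>1$ for every $\I$ of size $s$.
\end{theorem}

\begin{proof}
Let $Z$ consist of the columns of $I-(m/n)A^TA$ indexed by $\I$, padded with zero columns. Then $AZ=0$. The rows in $\I$ have $\ell_\infty$-norm at least $1-m/n$, so their norms sum to at least $\mu m$. There are fewer than $n$ other rows, and each has $\ell_\infty$-norm at most $\mu m/n$.
\end{proof}

For tight frames with $n\ge2m$ and $\mu=O(m^{-1/2})$, the coherence guarantee $s=O(\sqrt m)$ is therefore of the correct order for $\ell_{1,\infty}$ with $r\ge s$, on every support.

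\section{Recovery using Gaussian matrices}\label{sec:gauss}

Throughout this section $A$ is an $m\times n$ Gaussian matrix and $s<n$. When discussing $\ell_{1,q}$ we take $2\le q\le\infty$ and $1/p+1/q=1$. Smaller values of $q$ behave exactly like $q=2$, by Theorem~\ref{thm:compare}.

For a matrix $V$, let $\kappa(V)$ be the vector of the Euclidean norms of its columns. A norm is \emph{absolute} if it depends only on the magnitudes of the entries. Such a norm and its dual are nondecreasing in those magnitudes. For absolute $\nu$ define
\[
\Gamma_\nu=\max_{U\in\U_\nu}\nu^*(\kappa(U)),
\]
and write $\Gamma_q$ when $\nu=\norm\cdot_q$. Call an $s\times r$ matrix \emph{balanced} if each row is a coordinate vector $e_k$, and the numbers $s_1,\dots,s_r$ of occurrences of $e_1,\dots,e_r$ differ by at most one.

\begin{lemma}\label{lem:Gamma}
The maximum that defines $\Gamma_q$ is attained at every balanced matrix. Consequently $\Gamma_q^p=\sum_ks_k^{p/2}$, and with $d=\min(r,s)$,
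\[
\tfrac12\,s\,d^{1-2/q}\le\Gamma_q^2\le s\,d^{1-2/q}.
\]
The upper bound is an equality when $d$ divides $s$.
\end{lemma}

\begin{proof}
Put $W_{ik}=|U_{ik}|^p$. Then $\norm{\kappa(U)}_p^p=\sum_k\norm{W\col k}_{2/p}$ is convex and nondecreasing in $W\ge0$, and the constraint says that each row of $W$ sums to at most one. The maximum is thus attained when every row is a coordinate vector, where its value is $\sum_ks_k^{p/2}$. By concavity this sum is largest in the balanced case. There, exactly $d$ of the $s_k$ are nonzero. They have mean $s/d$, and each is at least $\lfloor s/d\rfloor\ge s/(2d)$. The bounds follow because $2/p-1=1-2/q$.
\end{proof}

\subsection{Sufficient conditions for recovery}

The next proof uses the pseudoinverse certificate of Fuchs \cite{Fuchs} and the sorted blocks of Cand\`es, Romberg and Tao \cite{CRT}. Two further steps make it sharp. The certificate is forced to vanish on the $t$ largest rows outside the support, so that only its averages over blocks of size $t$ matter. Also, these averages have a Lipschitz constant that does not depend on the norm, so the union bound over supports contributes only an additive term.

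For $1\le p\le2$, say that a norm $\nu$ is \emph{$(p,\Gamma)$-bounded} if for every $U\in\U_\nu$ there is a matrix $V$ with $s$ rows such that
\[
\norm{\kappa(V)}_p\le\Gamma\quad\text{and}\quad\nu^*(U^Th)\le\norm{V^Th}_p\ \text{ for all }h\in\R^s.
\]
Taking $V=U$ shows that $\norm\cdot_q$ is $(p,\Gamma_q)$-bounded.

\begin{theorem}\label{thm:upper}
Let $t$ be an integer with $s\le t\le(n-s)/2$, put $L=\log(en/t)$, and suppose that $m>16tL$. With probability at least $1-2e^{-tL}$, every $(p,\Gamma)$-bounded norm $\nu$ satisfies
\begin{equation}\label{eq:upper}
\theta_\nu(A,s)\le\frac{(\gamma_p+\sqrt{s/t}\,)\,\Gamma+3\sqrt{sL}}{\sqrt m-4\sqrt{tL}}.
\end{equation}
\end{theorem}

\begin{proof}
Denote the numerator in \eqref{eq:upper} by $F_0$ and the denominator by $\sigma$.

We first study a single block. Let $\Phi$ be the set of seminorms $\phi$ on $\R^s$ that satisfy, for some $V$ with $\norm{\kappa(V)}_p\le\Gamma$ and for all $h$,
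\[
\phi(h)\le\sqrt s\,\norm h_2\quad\text{and}\quad\phi(h)\le\norm{V^Th}_p.
\]
Suppose that $\nu$ is $(p,\Gamma)$-bounded, that $U\in\U_\nu$, and that $R$ is an $s\times s$ matrix of spectral norm at most one. Then
\begin{equation}\label{eq:inPhi}
h\mapsto\nu^*(U^TRh)\quad\text{belongs to }\Phi.
\end{equation}
Indeed, $\nu^*(U^TRh)\le\norm{Rh}_1\le\sqrt s\norm h_2$, and replacing $V$ by $R^TV$ does not increase any column norm. For $H\in\R^{s\times t}$ define
\[
F(H)=\sup_{\phi\in\Phi}\frac1t\sum_{j=1}^t\phi(h_j).
\]
By the first bound on $\phi$, the function $F$ is $\sqrt{s/t}$-Lipschitz in the Frobenius norm. By the second,
\[
\frac1t\sum_j\phi(h_j)\le\Bigl(\frac1t\sum_j\norm{V^Th_j}_p^p\Bigr)^{1/p}
=\Bigl(\frac1t\sum_k\norm{H^TV\col k}_p^p\Bigr)^{1/p}
\le\Gamma\max_{\norm y_2=1}t^{-1/p}\norm{H^Ty}_p.
\]
For Gaussian $H$, inequality \eqref{eq:max} gives $\E F(H)\le(\gamma_p+\sqrt{s/t})\Gamma$. Applying \eqref{eq:conc} with $\eta=\sqrt{8tL}$, we obtain
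\begin{equation}\label{eq:Ftail}
\Pr(F(H)>F_0)\le e^{-4tL}.
\end{equation}

Next we take a union bound. Consider disjoint index sets $\I$, $\J_0$, $\J$ of sizes $s$, $t$, $t$, and put $\Sc=\I\cup\J_0$. Both $\binom ns$ and $\binom nt$ are at most $e^{tL}$, so there are at most $e^{2tL}$ pairs $(\I,\J_0)$ and at most $e^{3tL}$ triples. We use \eqref{eq:sv} with $\eta=\sqrt{6tL}$, and note that $\sqrt2+\sqrt6<4$. Except with probability $e^{-tL}$,
\begin{equation}\label{eq:E1}
\sigma_{\min}(A_\Sc)\ge\sigma\quad\text{for all pairs}.
\end{equation}
Almost surely $A_\Sc$ has full column rank. Let $P$ consist of the rows of its pseudoinverse that are indexed by $\I$, so that $PA_\I=I_s$ and $PA_{\J_0}=0$. Write $P=(PP^T)^{1/2}Q$. The matrix $Q$ has orthonormal rows and is independent of $A_\J$, so $QA_\J$ is an $s\times t$ Gaussian matrix. By \eqref{eq:Ftail}, except with probability $e^{-tL}$,
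\begin{equation}\label{eq:E2}
F(QA_\J)\le F_0\quad\text{for all triples}.
\end{equation}
Assume \eqref{eq:E1} and \eqref{eq:E2}. Then $R=\sigma(PP^T)^{1/2}$ has spectral norm at most one, and \eqref{eq:inPhi} gives
\begin{equation}\label{eq:block}
\sum_{j\in\J}\nu^*(U^TPa_j)\le tF_0/\sigma
\end{equation}
for all triples, all $(p,\Gamma)$-bounded $\nu$, and all $U\in\U_\nu$. The same bound holds for smaller sets $\J\subseteq\Sc^c$, since they can be enlarged to size $t$.

Finally, let $AZ=0$ and $|\I|=s$, and let $U$ norm $Z_\I$. Sort $\I^c$ by decreasing $\nu(z_j)$, and split it into consecutive blocks $\J_0,\J_1,\dots$ of size $t$, the last possibly smaller. For $l\ge1$ and $j\in\J_l$ we have $\nu(z_j)\le\nu_{\J_{l-1}}(Z)/t$. With the matrix $P$ of the pair $(\I,\J_0)$, the equation $PAZ=0$ reads $Z_\I=-\sum_{j\notin\Sc}Pa_jz_j^T$. Therefore
\begin{align*}
\nu_\I(Z)=\operatorname{trace}(U^TZ_\I)
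&=-\sum_{l\ge1}\sum_{j\in\J_l}\ip{U^TPa_j}{z_j}\\
&\le\sum_{l\ge1}\frac{\nu_{\J_{l-1}}(Z)}{t}\sum_{j\in\J_l}\nu^*(U^TPa_j)
\le\frac{F_0}{\sigma}\,\nu_{\I^c}(Z),
\end{align*}
where the last step uses \eqref{eq:block}.
\end{proof}

\subsection{Necessary conditions for recovery}

For a lower bound we must rule out every dual certificate. We use the fact, expressed by \eqref{eq:min}, that all vectors in the row space of a wide Gaussian matrix are well spread. For $\eta>0$ put
\[
\tau_p=\frac{\gamma_p-(\sqrt m+1+\eta)/\sqrt{n-s}}{\sqrt m+\sqrt s+\eta}.
\]

\begin{theorem}\label{thm:lower}
Fix $\I$ of size $s$. Each of the following holds with probability at least $1-2e^{-\eta^2/2}$.
\begin{enumerate}
\item[\textup{(a)}] If $\tau_p\Gamma_q>1$, then no $X_0$ that is balanced on $\I$ and zero elsewhere solves the $\ell_{1,q}$ problem with $B=AX_0$.
\item[\textup{(b)}] Every absolute norm $\nu$ with $\tau_1\Gamma_\nu>1$ has $\theta_\nu(A,\I)>1$.
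\end{enumerate}
\end{theorem}

\begin{proof}
Take $p=1$ in part (b). We may assume that $\tau_p>0$. Apply \eqref{eq:min} to $A_{\I^c}^T$ and \eqref{eq:sv} to $A_\I$. With the stated probability,
\begin{equation}\label{eq:spread}
\tau_p^p\,\norm{A_\I^Ty}_2^p\le\frac1{n-s}\sum_{j\notin\I}|\ip{a_j}y|^p\qquad\text{for all }y\in\R^m.
\end{equation}

(a) Suppose that $X_0$ is a solution, and let $Y$ satisfy \eqref{eq:KKT}. The only vector in the unit $\ell_p$-ball whose $k$th entry equals one is $e_k$. Hence $A_\I^TY$ is the balanced matrix $(X_0)_\I$. Summing \eqref{eq:spread} over the columns of $Y$, and using Lemma~\ref{lem:Gamma}, gives the contradiction
\[
\tau_p^p\,\Gamma_q^p\le\frac1{n-s}\sum_{j\notin\I}\norm{Y^Ta_j}_p^p\le1.
\]

(b) Suppose that $\theta_\nu(A,\I)\le1$, and let $U$ attain $\Gamma_\nu$. On the space $\{Z_{\I^c}\mid AZ=0\}$, the functional $Z_{\I^c}\mapsto-\operatorname{trace}(U^TZ_\I)$ is well defined and is bounded by $\nu_{\I^c}(Z)$. By the Hahn--Banach theorem it has the form $\sum_{j\notin\I}\ip{u_j}{z_j}$ with $\nu^*(u_j)\le1$. The $n\times r$ matrix with rows $u_1,\dots,u_n$ is then orthogonal to all $Z$ with $AZ=0$, and so equals $A^TY$ for some $Y$. Applying \eqref{eq:spread} to each column of $Y$ gives the entrywise inequality
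\[
\tau_1\kappa(U)\le\frac1{n-s}\sum_{j\notin\I}|u_j|.
\]
Since $\nu^*$ is absolute, it follows that $\tau_1\Gamma_\nu\le1$.
\end{proof}

For later use we record a numerical case. If $s\le m\le n/100$ and $\eta=\sqrt m$, then
\begin{equation}\label{eq:tau}
\tau_p\ge\frac{\sqrt{2/\pi}-3/\sqrt{99}}{3\sqrt m}>\frac{0.16}{\sqrt m}.
\end{equation}

\subsection{The number of measurements for $\ell_{1,q}$}

The two bounds match, and together they give our main result.

\begin{theorem}\label{thm:main}
Let $2\le q\le\infty$ and $2\le s<n$, and let $M_q$ be given by \eqref{eq:M}. Let $\mathcal E$ be the event that $\ell_{1,q}$ recovers every $n\times r$ matrix with at most $s$ nonzero rows.
\begin{enumerate}
\item[\textup{(a)}] If $m\ge\min(n,54M_q)$, then $\Pr(\mathcal E)\ge1-2e^{-s\log(en/s)}$.
\item[\textup{(b)}] If $m\le\min(n,M_q)/100$, then $\Pr(\mathcal E)\le2e^{-m/2}$.
\item[\textup{(c)}] Fix $\delta\in(0,1)$, and consider a sequence of problems along which
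\[
s\log(en/s)=o(\Gamma_q^2)\quad\text{and}\quad\Gamma_q^2=o(n).
\]
If $m\ge(1+\delta)\gamma_p^2\Gamma_q^2$, then $\Pr(\mathcal E)\to1$. If $m\le(1-\delta)\gamma_p^2\Gamma_q^2$, then $\Pr(\mathcal E)\to0$; in fact, with probability tending to one, a fixed $X_0$ with $s$ balanced nonzero rows is not a minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L_s=\log(en/s)$.

(a) If $m\ge n$, then $A$ almost surely has trivial kernel. Otherwise $n>m\ge54M_q$, and Theorem~\ref{thm:upper} applies with $t=s$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:Gamma},
\[
2\Gamma_q+7\sqrt{sL_s}\le\sqrt{53(\Gamma_q^2+sL_s)}\le\sqrt{53M_q}<\sqrt m.
\]
The right-hand side of \eqref{eq:upper} is therefore less than one.

(b) On $\mathcal E$, basis pursuit recovers all $s$-sparse vectors, by Theorem~\ref{thm:BF}. In particular $m\ge s$. Moreover, any matrix for which basis pursuit recovers all $2k$-sparse vectors has $m\ge k\log(n/4k)/\log9$ \cite[Theorem 10.11]{FR}. Taking $k=\lfloor s/2\rfloor\ge s/3$ gives
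\[
sL_s=s\log\frac n{2s}+s\log(2e)\le\bigl(3\log9+\log(2e)\bigr)m<9m.
\]
Thus $\mathcal E$ is empty unless $s\le m$ and $sL_s<9m$. In that case, $M_q\ge100m$ and Lemma~\ref{lem:Gamma} give $\Gamma_q^2\ge45m$. By \eqref{eq:tau} we have $\tau_p\Gamma_q>0.16\sqrt{45}>1$ for $\eta=\sqrt m$, and Theorem~\ref{thm:lower}(a) applies.

(c) Put $\omega=\Gamma_q/\sqrt{sL_s}$, which tends to infinity. Since $\Gamma_q\le s$, so does $s$. Let $t=\lceil\omega s\rceil$. Then $s/t\to0$, and eventually
\[
t\le tL_s\le2\Gamma_q^2/\omega=o(\Gamma_q^2).
\]
In particular $t=o(n)$ and $t\log(en/t)=o(\Gamma_q^2)$. If $m\ge(1+\delta)\gamma_p^2\Gamma_q^2$, Theorem~\ref{thm:upper} therefore gives, with probability tending to one,
\[
\theta_q(A,s)\le(1+o(1))\frac{\gamma_p\Gamma_q}{\sqrt m}\le\frac{1+o(1)}{\sqrt{1+\delta}}<1.
\]
If instead $m\le(1-\delta)\gamma_p^2\Gamma_q^2$, take $\eta=\sqrt s$. Since $m=o(n)$ and $s=o(\Gamma_q^2)$,
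\[
\tau_p\Gamma_q\ge\frac{(\gamma_p-o(1))\,\Gamma_q}{\sqrt{1-\delta}\,\gamma_p\Gamma_q+2\sqrt s}\longrightarrow\frac1{\sqrt{1-\delta}}>1,
\]
and Theorem~\ref{thm:lower}(a) completes the proof.
\end{proof}

\begin{corollary}
Suppose that $d=\min(r,s)$ divides $s$, that $\log(en/s)=o(d)$, and that $sd=o(n)$. Then uniform recovery of order $s$ using $\ell_{1,\infty}$ has a sharp threshold at $m=(2/\pi)\,s\min(r,s)$.
\end{corollary}

In the regime of part (c), recovering one balanced matrix on one support takes asymptotically as many measurements as recovering all matrices on all supports. For $q=\infty$ the failure does not depend on the zeros within the rows of a balanced matrix. The proof of Theorem~\ref{thm:lower}(a) applies whenever each nonzero row has a unique entry of largest magnitude and these entries are spread evenly over the columns, because \eqref{eq:KKT} then forces $A_\I^TY$ to be balanced up to signs. Such matrices form an open set among those supported on $\I$.

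\subsection{Other row norms}

The same two bounds show that, for any $r$, no row norm needs more measurements than $\ell_{1,\infty}$, up to a constant factor. They also determine the requirement of every absolute norm up to a logarithmic factor.

\begin{theorem}\label{thm:other}
Let $2\le s<n$ and $m<n$. There are absolute constants $c_0,C_0>0$ for which the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $m\ge54M_\infty$, then with probability at least $1-2e^{-s\log(en/s)}$, recovery is uniform of order $s$ for all norms on $\R^r$ simultaneously.
\item[\textup{(b)}] Let $\nu$ be absolute. Uniform recovery of order $s$ has probability at least $1-2e^{-c_0m}$ if $m\ge C_0\Gamma_\nu^2\log(en/m)$, and at most $2e^{-m/2}$ if $m\le\min(n,\Gamma_\nu^2)/100$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $r\ge s$, combine Theorems~\ref{thm:order} and~\ref{thm:main}(a). For $r<s$, John's theorem provides a matrix $T$ with $\nu^*(x)\le\norm{Tx}_2\le\sqrt r\,\nu^*(x)$. Taking $V=UT^T$ shows that every norm on $\R^r$ is $(2,\sqrt{rs})$-bounded. The proof of Theorem~\ref{thm:main}(a) now applies with $\sqrt{rs}$ in place of $\Gamma_q$.

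(b) By the theorem of Kashin, Garnaev and Gluskin (see \cite[Chapters 9 and 10]{FR}), with probability at least $1-2e^{-c_0m}$ every $z$ in the kernel of $A$ satisfies $\norm z_2\le\rho\norm z_1$, where $\rho=C\sqrt{\log(en/m)/m}$ and $C$ is an absolute constant. If $AZ=0$, this gives $\kappa(Z)\le\rho\sum_j|z_j|$ entrywise. With $U$ norming $Z_\I$, we obtain
\[
\nu_\I(Z)\le\ip{\kappa(U)}{\kappa(Z)}\le\Gamma_\nu\,\nu(\kappa(Z))\le\rho\,\Gamma_\nu\sum_{j=1}^n\nu(z_j).
\]
Hence $\theta_\nu(A,s)<1$ once $\rho\Gamma_\nu<1/2$, which proves the first claim. For the second, uniform recovery is impossible if $m<s$. Otherwise \eqref{eq:tau} gives $\tau_1\Gamma_\nu>1.6$, and Theorem~\ref{thm:lower}(b) applies.
\end{proof}

\section{Conclusions}

For uniform recovery, the row norms that are always as good as $\ell_1$ are exactly those that embed isometrically in $L_1$. For any other norm, the worst-case increase in the null-space constant equals its $L_1$-distortion. On supports of size $s$ the increase is at most $\lambda_s$, and $\ell_{1,\infty}$ shows that this constant is best possible.

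The loss is not confined to specially constructed matrices. With Gaussian measurements, $\ell_{1,q}$ requires a term of order $s\min(r,s)^{1-2/q}$ in addition to the usual $s\log(en/s)$. Any Gaussian guarantee for \eqref{eq:P} that covers all row norms in all dimensions must therefore be quadratic in $s$, as long as $s^2\le n$. This is a statement about the decoder \eqref{eq:P}, since columnwise basis pursuit recovers the same matrices from $O(s\log(en/s))$ measurements.

We have not determined the exact threshold when $m$ is proportional to $n$, or when the logarithmic term in \eqref{eq:M} is not negligible. It also remains to close the logarithmic gap in Theorem~\ref{thm:other}(b), and to find the quantity that replaces $\Gamma_\nu$ for norms that are not absolute.

\end{document}
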